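\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\Eb}{{\bf E}\,}
\newcommand{\TV}{{\rm TV}}
\newcommand{\id}{{\rm id}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of noise stability]{A short proof of noise stability on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of B\'enard and Tanaka on noise stability at linear scale for random walks on hyperbolic groups. The proof does not use the boundary and requires only a finite second moment.
\end{abstract}

\maketitle

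\section{Introduction}

Let $\mu$ be a probability measure on a countable group $\Gamma$. Take independent elements $\gamma_1,\gamma_2,\dots$ of law $\mu$ and form the $\mu$-{\bf random walk} $w_n:=\gamma_1\cdots\gamma_n$, where $w_0:=\id$. Given $\rho\in[0,1]$, replace each increment, independently and with probability $\rho$, by a fresh sample from $\mu$. This produces a second $\mu$-random walk $w_n^\rho:=\gamma_1^\rho\cdots\gamma_n^\rho$. Denote by $\mu_n$ the law of $w_n$ and by $\pi_n^\rho$ the law of $(w_n,w_n^\rho)$, so that $\pi_n^1=\mu_n\otimes\mu_n$. One says that the walk is {\bf noise stable} in total variation if the two endpoints can be told apart from an independent pair whenever $\rho<1$, in the sense that
\[
\|\pi_n^\rho-\mu_n\otimes\mu_n\|_\TV:=\sup_{A\subset\Gamma^2}|\pi_n^\rho(A)-\mu_n\otimes\mu_n(A)|\to1\quad\text{as $n\to\infty$}.
\]
It is {\bf noise sensitive} if the same distance tends to $0$ whenever $\rho>0$.

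These questions go back to Benjamini and Brieussel \cite{BB}, who showed that homomorphisms onto $\mathbb Z$ and non-constant bounded harmonic functions are obstructions to noise sensitivity. For non-elementary walks with finite first moment on word hyperbolic groups, Tanaka proved that the distance tends to $1$ when $\rho$ is small \cite[Theorem 1.3]{Tanaka}. B\'enard and Tanaka \cite{BT} reached all $\rho<1$ in the presence of a homomorphism to $\R$. This note gives a short proof of their two main theorems, which we state with a second moment in place of their exponential moment.

\begin{theorem}\label{Thm:TV}
Suppose that $\Gamma$ is a non-elementary word hyperbolic group with ${\rm Hom}(\Gamma,\R)\neq0$, and that $\mu$ is a symmetric probability measure with finite second moment whose support generates $\Gamma$. Then for all $\rho\in[0,1)$,
\[
\|\pi_n^\rho-\mu_n\otimes\mu_n\|_\TV\to1\quad\text{as $n\to\infty$}.
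\]
\end{theorem}

The second theorem says that the separation persists when the endpoints are moved by a distance proportional to $n$. Fix a left-invariant word metric $d$, write $|\gamma|:=d(\id,\gamma)$, and let $\lambda:=\lim_n\Eb|w_n|/n$ be the {\bf escape rate}. The distance on $\Gamma^2$, also written $d$, is the maximum of the distances in the two factors. For probability measures $\nu_1,\nu_2$ on $\Gamma^2$ and $s\ge0$, put as in \cite{BT}
\[
\cU^s(\nu_1,\nu_2):=\inf\Pb(Z_1'\neq Z_2'),
\]
where the infimum runs over random quadruples $(Z_1,Z_1',Z_2,Z_2')$ with $Z_i$ of law $\nu_i$ and $d(Z_i,Z_i')\le s$ almost surely. This quantity is non-increasing in $s$, and $\cU^0$ is the total variation distance.

\begin{theorem}\label{Thm:linear}
Suppose that $\Gamma$ is a word hyperbolic group and that $\mu$ is a probability measure on $\Gamma$ with finite second moment. Suppose also that $\f:\Gamma\to\R$ is a homomorphism for which $\f(\gamma_1)$ has mean zero and is not almost surely zero. Then for all distinct $\rho,\rho'\in[0,1]$ and all $\alpha\in(0,\lambda)$,
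\[
\cU^{\alpha n}(\pi_n^\rho,\pi_n^{\rho'})\to1\quad\text{as $n\to\infty$}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{BT}, where $\mu$ is moreover non-elementary. At the end of the note we also recover the version for actions on hyperbolic spaces, together with the singularity of harmonic measures (Theorem \ref{Thm:action}).

\subsection{On the proof}

The difference $\f(w_k)-\f(w_k^\rho)$ is a centered random walk on $\R$ whose variance is proportional to $\rho$. Its value at time $n$ amounts to a single Gaussian sample, which does not determine a variance. However, evaluating $\f$ along geodesics from $\id$ to the two endpoints reveals the values at $K$ earlier times, up to an error $o(\sqrt n)$. This remains true if the endpoints are moved by $\alpha n$, provided the times are early enough. We thus obtain $K$ asymptotically independent Gaussian samples, and their mean square identifies $\rho$ when $K$ is large.

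The idea of detecting $\rho$ through the fluctuations of $\f$ along geodesics is due to B\'enard and Tanaka, who build on \cite{Benard}. They carry it out on the boundary, by proving a joint law of the iterated logarithm for pairs of geodesic rays. This relies on a law of the iterated logarithm for $|w_n|$, on estimates for stopping times and large deviations, and on a theorem stating that the walk stays logarithmically close to its limiting ray.

Two observations make all of these unnecessary. First, it is enough to know that the \emph{geodesic stays close to the walk}. This inclusion is deterministic and follows from slim triangles by bisection. It also deals with the perturbation of the endpoint, which is just one more side of a polygon. Second, at finitely many times we only need convergence in probability. An uncertainty of $o(n)$ in the time is then harmless, so the law of large numbers is all we need to know about $|w_n|$.

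The tools themselves are classical. The bisection lemma is a form of \cite[Proposition III.H.1.6]{BH}, which Sisto applied to random paths in \cite{Sisto}. Absorbing a small random time shift by Kolmogorov's inequality is the usual proof of Anscombe's theorem \cite{Anscombe, Renyi}. Initial segments of geodesics were used to handle perturbed endpoints in free groups in \cite[Theorem 4.2]{BB}.

\section{Quadratic variation along geodesics}

\subsection{Preliminaries}\label{Sec:prelim}

Let $\Gamma,\mu,\f,\alpha$ be as in Theorem \ref{Thm:linear}; in particular $0<\alpha<\lambda$. Let $(X,d)$ be the Cayley graph with edges of length one, and write $|x|:=d(\id,x)$ for $x\in X$. By hyperbolicity there is $\delta\ge0$ such that each side of a geodesic triangle in $X$ lies within distance $\delta$ of the union of the other two. For each $z\in X$ fix a unit speed geodesic $r_z:[0,|z|]\to X$ from $\id$ to $z$, and set $r_z(s):=z$ for $s>|z|$. We extend $\f$ affinely to the edges. There is then a constant $L$ such that
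\begin{equation}\label{Eq:Lip}
|\f(x)-\f(y)|\le L\,(d(x,y)+1)\quad\text{for all $x,y\in X$}.
\end{equation}
Hence $\sigma^2:=\Eb\f(\gamma_1)^2$ is finite, and it is positive by assumption.

Our errors are measured by
\[
D_n:=\max_{0\le k\le n}\big||w_k|-\lambda k\big|
\quad\text{and}\quad
R_n:=\delta\lceil\log_2(n+1)\rceil+\max_{1\le k\le n}|\gamma_k|.
\]
Kingman's subadditive ergodic theorem gives $|w_k|/k\to\lambda$ almost surely. The second moment gives $\sum_k\Pb(|\gamma_k|^2>\e k)<\infty$ for each $\e>0$, so $|\gamma_k|/\sqrt k\to0$ almost surely by the Borel--Cantelli lemma. Therefore
\begin{equation}\label{Eq:errors}
D_n=o(n)\quad\text{and}\quad R_n=o(\sqrt n)\quad\text{almost surely}.
\end{equation}
We also recall Kolmogorov's inequality: the partial sums $S_k$ of i.i.d.\ centered real variables of variance $\sigma^2$ satisfy $\Pb(\max_{k\le N}|S_k|\ge a)\le N\sigma^2/a^2$ for all $a>0$.

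\subsection{Recovering the past from a perturbed endpoint}

The next proposition shows that any point within $\alpha n$ of $w_n$ determines the early values of $\f$ along the walk, up to $o(\sqrt n)$. It takes the place of \cite[Proposition 2.3]{BT}.

\begin{proposition}\label{Prop:past}
Let $0\le t<1-\alpha/\lambda$, and set
\[
M_n:=\sup\big\{|\f(r_z(\lambda tn))-\f(w_{\lfloor tn\rfloor})| \ :\ z\in X,\ d(z,w_n)\le\alpha n\big\}.
\]
Then $M_n/\sqrt n\to0$ in probability as $n\to\infty$.
\end{proposition}

Hyperbolicity enters only through the following lemma.

\begin{lemma}\label{Lem:polygon}
Let $x_0,\dots,x_N\in X$ with $N\ge2$, and choose geodesics $[x_{i-1},x_i]$ for $1\le i\le N$. Every point of a geodesic from $x_0$ to $x_N$ is within distance $\delta\lceil\log_2N\rceil$ of one of these $N$ segments.
\end{lemma}

\begin{proof}
By repeating the last point we may assume that $N=2^\ell$. The case $\ell=1$ is the definition of $\delta$. For $\ell>1$, the given point is within $\delta$ of a geodesic $[x_0,x_{N/2}]$ or $[x_{N/2},x_N]$, and we apply the case $\ell-1$ to that geodesic.
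\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:past}]
Fix $\e,\eta>0$. By \eqref{Eq:errors} and the assumption $\lambda-\alpha>\lambda t$, the inequalities
\begin{equation}\label{Eq:good}
|w_n|-\alpha n>\lambda tn+R_n,\qquad
\frac{D_n+R_n}{\lambda}+1\le\eta n,\qquad
L(R_n+1)\le\e\sqrt n
\end{equation}
hold with probability tending to $1$. Assume that they hold, take any $z$ with $d(z,w_n)\le\alpha n$, and put $p:=r_z(\lambda tn)$.

By the first inequality, every point $x$ of a geodesic $[w_n,z]$ satisfies $|x|>\lambda tn+R_n$. Taking $x=z$ shows that $|p|=\lambda tn$, and consequently $p$ is at distance more than $R_n$ from $[w_n,z]$. Apply Lemma \ref{Lem:polygon} to the points $w_0,\dots,w_n,z$. The segment it provides cannot be the last one, so
\[
d(p,w_k)\le R_n\quad\text{for some $k\in\{1,\dots,n\}$}.
\]
We locate $k$ by comparing distances to the identity:
\[
|\lambda k-\lambda tn|\le\big|\lambda k-|w_k|\big|+\big||w_k|-|p|\big|\le D_n+R_n.
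\]
Write $m:=\lfloor tn\rfloor$. The second inequality in \eqref{Eq:good} gives $|k-m|\le\eta n$. The third, together with \eqref{Eq:Lip}, gives $|\f(p)-\f(w_k)|\le\e\sqrt n$. Since $z$ was arbitrary, \eqref{Eq:good} implies
\[
M_n\le\e\sqrt n+\max_{k\ge0,\ |k-m|\le\eta n}|\f(w_k)-\f(w_m)|.
\]
The increments $\f(\gamma_i)$ are i.i.d.\ and centered. Kolmogorov's inequality, applied forwards and backwards from the deterministic time $m$, therefore yields
\[
\limsup_{n\to\infty}\Pb(M_n\ge2\e\sqrt n)\le2\eta\sigma^2/\e^2.
\]
Letting $\eta\to0$ finishes the proof.
\end{proof}

\subsection{A test for the noise parameter}

Fix an integer $K\ge1$ and set $h:=(1-\alpha/\lambda)/(K+1)$. Define a seminorm on $\R^{K+1}$ by
\[
\|(x_0,\dots,x_K)\|^2:=\frac1{2\sigma^2hK}\sum_{j=1}^K(x_j-x_{j-1})^2.
\]
To a pair $z=(z_1,z_2)\in X^2$ we attach the vector
\[
F_n(z):=\frac1{\sqrt n}\Big(\f(r_{z_1}(\lambda jhn))-\f(r_{z_2}(\lambda jhn))\Big)_{0\le j\le K}.
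\]
For $g\in\Gamma^2$, let $V_n^+(g)$ and $V_n^-(g)$ be the supremum and the infimum of $\|F_n(z)\|$ over all $z$ with $d(z,g)\le\alpha n$. These functions do not depend on $\rho$. Finally, put $Y_K:=(K^{-1}\sum_{j=1}^KG_j^2)^{1/2}$, where the $G_j$ are independent standard Gaussian variables.

\begin{proposition}\label{Prop:test}
For each $\rho\in[0,1]$, both $V_n^+(w_n,w_n^\rho)$ and $V_n^-(w_n,w_n^\rho)$ converge in law to $\sqrt\rho\,Y_K$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $S_k:=\f(w_k)-\f(w_k^\rho)$ and $T_n:=n^{-1/2}(S_{\lfloor jhn\rfloor})_{0\le j\le K}$. A step of $(S_k)$ is zero if the increment is retained, and is the difference of two independent copies of $\f(\gamma_1)$ if it is resampled. So the steps are i.i.d.\ and centered, with variance $2\rho\sigma^2$. The $K$ successive differences of the coordinates of $T_n$ are independent, and by the central limit theorem each converges in law to a centered Gaussian variable of variance $2\rho\sigma^2h$. Thus $\|T_n\|\to\sqrt\rho\,Y_K$ in law.

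By the triangle inequality,
\[
\big|V_n^\pm(w_n,w_n^\rho)-\|T_n\|\big|\le\sup_{d(z,(w_n,w_n^\rho))\le\alpha n}\|F_n(z)-T_n\|.
\]
The right hand side tends to $0$ in probability by Proposition \ref{Prop:past}, applied to each of the $\mu$-random walks $(w_k)$ and $(w_k^\rho)$ with $t=0,h,\dots,Kh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:linear}]
We may assume that $\rho<\rho'$. Choose $\theta$ with $\sqrt\rho<\theta<\sqrt{\rho'}$. Let $(Z_1,Z_1',Z_2,Z_2')$ be any quadruple as in the definition of $\cU^{\alpha n}(\pi_n^\rho,\pi_n^{\rho'})$. On the event $Z_1'=Z_2'$ we have, almost surely,
\[
V_n^-(Z_2)\le\|F_n(Z_1')\|\le V_n^+(Z_1),
\]
so $V_n^+(Z_1)\ge\theta$ or $V_n^-(Z_2)\le\theta$. It follows that
\[
1-\cU^{\alpha n}(\pi_n^\rho,\pi_n^{\rho'})\le\pi_n^\rho(V_n^+\ge\theta)+\pi_n^{\rho'}(V_n^-\le\theta).
\]
Proposition \ref{Prop:test} now gives
\[
\limsup_{n\to\infty}\big(1-\cU^{\alpha n}(\pi_n^\rho,\pi_n^{\rho'})\big)\le\Pb\big(\sqrt\rho\,Y_K\ge\theta\big)+\Pb\big(\sqrt{\rho'}\,Y_K\le\theta\big).
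\]
The left hand side does not depend on $K$. As $K\to\infty$, we have $Y_K\to1$ in probability by the law of large numbers, so the right hand side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:TV}]
Take any non-zero homomorphism $\f:\Gamma\to\R$. Then $\f(\gamma_1)$ is centered because $\mu$ is symmetric, and it is not almost surely zero because the support of $\mu$ generates $\Gamma$. A non-elementary hyperbolic group is non-amenable, so Kesten's criterion \cite{Kesten} gives $q<1$ such that $\mu_n(\gamma)\le q^n$ for all $n$ and $\gamma$. Balls grow at most exponentially, hence $\Pb(|w_n|\le cn)\to0$ for small $c>0$, and so $\lambda>0$. Apply Theorem \ref{Thm:linear} with $\rho'=1$ and $\alpha=\lambda/2$, and use $\cU^0\ge\cU^{\alpha n}$.
\end{proof}

This completes the proof of the main theorems. We close with the extension to group actions \cite[Theorem 2.13]{BT}. The singularity of harmonic measures, from which \cite{BT} derives the separation, appears here as a consequence of it.

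\begin{theorem}\label{Thm:action}
Let a countable group $\Gamma$ act by isometries on a geodesic hyperbolic space $(X,d)$ with basepoint $o$. Let $\mu$ satisfy $\Eb d(o,\gamma_1o)^2<\infty$ and $\lambda:=\lim_n\Eb d(o,w_no)/n>0$. Let $\f:\Gamma\to\R$ be a homomorphism for which $\f(\gamma_1)$ has mean zero and is not almost surely zero. Suppose that some map $u:X\to\R$ and some constant $L$ satisfy
\[
u(\gamma x)=\f(\gamma)+u(x)\quad\text{and}\quad|u(x)-u(y)|\le L\,(d(x,y)+1)
\]
for all $\gamma\in\Gamma$ and $x,y\in X$. Write $\bar\pi_n^\rho$ for the law of $(w_no,w_n^\rho o)$ on $X^2$.
\begin{enumerate}
\item For all distinct $\rho,\rho'\in[0,1]$ and all $\alpha\in(0,\lambda)$, we have $\cU^{\alpha n}(\bar\pi_n^\rho,\bar\pi_n^{\rho'})\to1$, where perturbations are taken in $X^2$.
\item If $X$ is proper, then $(w_no,w_n^\rho o)$ converges almost surely to a point of $(\partial X)^2$, and the laws $\nu^\rho$ of these limits, for $\rho\in[0,1]$, are pairwise singular.
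\end{enumerate}
\end{theorem}

The condition $\lambda>0$ holds whenever $\mu$ is non-elementary, that is, whenever the semigroup generated by its support contains two loxodromic elements with no common fixed point in $\partial X$ \cite[Theorem 1.1]{Gouezel}.

\begin{proof}
(1) Subtract a constant from $u$ so that $u(\gamma o)=\f(\gamma)$. The proof of Theorem \ref{Thm:linear} used only that $\Gamma$ acts isometrically on a geodesic space with $\delta$-slim triangles, and that $\f$ extends from the orbit of the basepoint to a function satisfying \eqref{Eq:Lip}. It therefore applies with $o$, $w_ko$ and $u$ in place of $\id$, $w_k$ and the affine extension of $\f$. The suprema involved are measurable, being functions of finitely many increments.

(2) We use Kaimanovich's criterion \cite[Section 7.2]{Kaimanovich}: if a sequence $(x_n)$ in a proper geodesic hyperbolic space satisfies $d(x_n,x_{n+1})=o(n)$ and $d(o,x_n)/n\to\lambda>0$, then $d(x_n,r(\lambda n))=o(n)$ for some geodesic ray $r$. Such a sequence converges to the endpoint of $r$. Two such sequences with the same $\lambda$ and the same limit are at distance $o(n)$ at time $n$, because asymptotic rays stay a bounded distance apart. By \eqref{Eq:errors}, the criterion applies almost surely to each coordinate of our walks.

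Suppose that $\rho\ne\rho'$ and that $\nu^\rho$ and $\nu^{\rho'}$ are not singular. Couple the two limits so that they agree with probability $c>0$, and then sample each trajectory in $X^2$ from its conditional law given its limit. The positions $Z_1,Z_2$ at time $n$ satisfy $d(Z_1,Z_2)\le\alpha n$ with probability at least $c-o(1)$. Moving $Z_1$ onto $Z_2$ on this event shows that $\cU^{\alpha n}(\bar\pi_n^\rho,\bar\pi_n^{\rho'})\le1-c+o(1)$, which contradicts (1).
\end{proof}

\end{document}
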